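\documentclass{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{literature}[theorem]{Literature}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Xt}{X^{\mathrm{tr}}}

\begin{document}

\title{\Large\bf Nonperturbative BV Theory via Higher Geometry:\\
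Integrating the Gauge Symmetries of Hyperbolic Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giotopoulos and Sati identified perturbative field theory with restriction to an infinitesimal neighborhood in a thickened smooth set, and left open the corresponding statement for derived geometry and gauge symmetry. We attach to a local BV theory a derived smooth $\infty$-stack whose points are the solutions, whose paths are finite gauge transformations, and whose infinitesimal neighborhoods are the Maurer--Cartan spaces of the local $L_\infty$-algebras. No gauge group is assumed. A linear criterion decides whether the construction admits \emph{all} finite gauge transformations.

Our main theorem is that this criterion holds for every normally hyperbolic gauge theory on a spatially compact spacetime, whatever the differential order of its gauge transformations and whether or not they close off shell. For irreducible theories that are hyperbolic off shell, we also show that on a compact time interval every infinitesimal gauge transformation is tangent to a finite one. Some hypothesis is needed. We exhibit a polynomial Lagrangian with two gauge-equivalent solutions whose perturbation theories are inequivalent, so that no stack can both identify them and recover perturbation theory.
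\end{abstract}

\tableofcontents

\section{Introduction}

A perturbative gauge theory is a local $L_\infty$-algebra, while a nonperturbative gauge theory should be a space of solutions modulo gauge transformations. Giotopoulos and Sati \cite{GS25} compared the two before gauge symmetry and derived structure enter: they showed that the formal expansion of a local action around a field $\phi$ is its restriction to the infinitesimal neighborhood of $\phi$ in the Cahiers topos. At the end of \cite[\S3.4]{GS25} they formulate the next goal and leave it open. It is to find a derived stack of solutions, with finite gauge transformations as morphisms, whose infinitesimal neighborhoods recover the Batalin--Vilkovisky (BV) $L_\infty$-algebras.

This asks for a form of Lie's third theorem, since the BV formalism supplies only infinitesimal gauge transformations. They may close only on shell and may involve any number of derivatives of the fields. The equation for a finite transformation is then an evolution equation in the gauge parameter which need not be well-posed. We show that the desired statement is false in general, and that it holds for hyperbolic theories because of causality. Schematically,
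\begin{center}
\fbox{Causal propagation} $+$ \fbox{Locality of gauge parameters} $\leadsto$ Integrable gauge symmetry.
\end{center}

\paragraph{The setting.}
We use the probes proposed in \cite{GS25}: Cartesian spaces thickened by nilpotent directions, with function algebras in nonpositive cohomological degrees. A gauge theory is a homological vector field $Q$ on the sections of a graded bundle. A finite gauge transformation is a \emph{gauge path}, meaning a curve of solutions together with a gauge parameter that generates its velocity. We call a stack a \emph{nonperturbative completion} of the theory if it contains the solutions and its infinitesimal neighborhood at each of them is the perturbative BV theory. The question is whether a completion can identify the endpoints of every gauge path.

\begin{literature}[\bf Nonperturbative BV theory]
Alfonsi and Young \cite{AY23} develop formal derived smooth stacks and treat scalar and Yang--Mills theory in them. Derived critical loci on finite-dimensional algebraic quotient stacks are computed in \cite{BSS21}. The underived Lorentzian Yang--Mills stack appears in \cite{BSS18}, and derived stacks for abelian higher gauge theories in \cite{EGSW26}. In all of these, the finite gauge transformations are known in advance. Steffens \cite{St24} proves that derived solution stacks of elliptic equations are representable, by finite-dimensional reduction. That method is not available for the infinite-dimensional solution spaces of Lorentzian theories.
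\end{literature}

\begin{literature}[\bf Higher Lie integration]
Integration by flat differential forms on simplices is due to Sullivan \cite{Su77}. It was developed for nilpotent algebras in \cite{Hi97}\cite{Ge09}, for $L_\infty$-algebras in \cite{He08}, and for finite-dimensional $L_\infty$-algebroids in \cite{SS15}. Lie algebroids over derived manifolds are studied in \cite{Nu18}. Our definition of the stack is Sullivan's, and our lifting argument along nilpotent extensions is that of Hinich and Getzler. In finite dimensions, transport along a path is an ordinary differential equation. In field theory it is a partial differential equation, and this is the difficulty addressed here.
\end{literature}

\noindent{\bf Our approach.} The proof for hyperbolic theories rests on two observations.
\begin{itemize}[leftmargin=5mm,itemsep=2pt]
\item A gauge parameter can be cut off in time. This shows that its action on linearized Cauchy data is, up to homotopy, the first variation of the evolution operator of a wave equation. Comparing evolutions across a time slab is the idea behind relative Cauchy evolution \cite{BFV03}. Our gauge-fixing operators are the Green's witnesses of \cite{BMS23}, which were introduced there for linear theories.
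\item By an Egorov-type argument, such a first variation is a symmetrizable operator of order one plus a bounded operator. It therefore generates a well-posed evolution, even when the original gauge action does not.
\end{itemize}

\paragraph{Structure and outline of results.}
\begin{itemize}[leftmargin=5mm,itemsep=3pt]
\item In \S\ref{sec:stack} we construct a nonperturbative completion of every local gauge theory (Thm.~\ref{thm:restriction}). Its morphisms are the gauge paths along which the linearized theory can be transported. We call the theory \emph{gauge-integrable} if every gauge path has this property, and we characterize this by a fibration condition. Without gauge symmetry, the completion is the derived critical locus (Prop.~\ref{prop:crit}), which proves the derived restriction statement proposed in \cite{GS25}.
\item In \S\ref{sec:integration} we decide gauge-integrability in three situations.
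\begin{itemize}[leftmargin=5mm,itemsep=2pt]
\item[--] Gauge symmetries that act pointwise, or by complete flows, are integrable on any spacetime (Prop.~\ref{prop:geometric}).
\item[--] Every normally hyperbolic gauge theory on a spatially compact spacetime is gauge-integrable (Thm.~\ref{thm:hyperbolic}, our main result). This includes Yang--Mills theory and general relativity. Under further hypotheses, finite gauge transformations exist in every gauge direction (Thm.~\ref{thm:existence}).
\item[--] For a chiral $\beta\gamma$-system, no completion identifies the endpoints of all gauge paths (Thm.~\ref{thm:nogo}).
\end{itemize}
\item The Appendix (\S\ref{sec:appendix}) proves the estimate for wave operators that is used in Thm.~\ref{thm:hyperbolic}.
\end{itemize}

\section{Gauge theories as derived thickened smooth stacks}\label{sec:stack}

\subsection{Local gauge theories}

Let $M$ be a manifold, possibly with boundary. Let $E=\bigoplus_jE^j$ be a real graded vector bundle on $M$ of finite total rank, and let $F\subset E^0$ be an open subbundle, such as that of Lorentzian metrics. As in \cite[\S3.4]{GS25}, fields have degree $0$, gauge parameters have degree $-1$, and antifields have degree $1$. For a Cartesian space $U$ we write $\CE_U:=\Gamma(U\times M,E)$. The Koszul sign rule applies throughout, and $[-,-]$ is the graded commutator.

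Consider an algebra $\CO=C^\infty(U)\otimes B$, where $B=\R\oplus\mathfrak n$ is finite-dimensional and graded-commutative and $\mathfrak n$ is a nilpotent ideal. Put $\CE(\CO):=\CE_U\otimes B$. Let $\CF(\CO)\subset\CE(\CO)^0$ consist of the elements whose reduction modulo $\mathfrak n$ takes values in $F$.

\begin{definition}[\bf Local gauge theory]
A \emph{local gauge theory} on $(M,E,F)$ is an evolutionary vector field $Q$ of degree $1$ with $Q^2=0$. Its components are functions of a finite jet, smooth in the coordinates of degree zero and polynomial in the others. A \emph{solution} is a section $\phi$ of $F$ with $Q(\phi)=0$.
\end{definition}

The main example is $Q=\{S_{\mathrm{BV}},-\}$ for a local solution $S_{\mathrm{BV}}$ of the classical master equation \cite{JRSW19}. In that case $Q(\phi)=0$ is the Euler--Lagrange equation.

By finite Taylor expansion, $Q$ defines maps $\CF(\CO)\to\CE(\CO)^1$. We write $Q'(\Phi)$ for the linearization at $\Phi$, so that $Q^2=0$ reads $Q'(\Phi)Q(\Phi)=0$. If $\dd$ is a differential on $\CO$, set
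\[
\CR(\Phi):=\dd\Phi+Q(\Phi),\qquad D_\Phi:=\dd+Q'(\Phi),
\]
and call $\Phi$ \emph{flat} if $\CR(\Phi)=0$. The chain rule $\dd Q(\Phi)=-Q'(\Phi)\dd\Phi$ gives the Bianchi identity
\begin{equation}\label{eq:bianchi}
D_\Phi\CR(\Phi)=0 .
\end{equation}
The linearization of $\CR$ at $\Phi$ is $D_\Phi$. Differentiating \eqref{eq:bianchi} therefore shows that $D_\Phi^2=0$ when $\Phi$ is flat.

\subsection{Derived probes and the stack of solutions}

\begin{definition}[\bf Derived probes and stacks]
A \emph{derived thickened point} $\DD$ is the formal dual of a finite-dimensional commutative dg algebra $\CO(\DD)=\R\oplus\fm$ in degrees $\le0$, where $\fm$ is a nilpotent dg ideal. A \emph{derived probe} $U\times\DD$ is the formal dual of $C^\infty(U)\otimes\CO(\DD)$, with $U$ a Cartesian space.

A \emph{derived thickened smooth stack} is a simplicial presheaf on derived probes which satisfies descent for the covers $\{U_i\times\DD\}$ induced by good open covers of $U$, and which sends quasi-isomorphisms in the variable $\DD$ to weak equivalences.
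\end{definition}

A map of probes consists of a smooth map together with nilpotent corrections \cite[\S4.1]{GS25}. It therefore acts on parametrized sections by Taylor's formula. The next definition is the homotopical version of that in \cite[\S2.4]{GS25}.

\begin{definition}[\bf Infinitesimal neighborhood]
Let $Y$ be a simplicial presheaf on derived probes and let $\phi$ be a vertex of $Y(U)$. The \emph{infinitesimal neighborhood} of $\phi$ is
\[
\DD_{\phi,Y}(\DD):=\operatorname{hofib}_\phi\big(Y(U\times\DD)\longrightarrow Y(U)\big).
\]
\end{definition}

We use the extended simplices $\Delta^n=\{t_0+\dots+t_n=1\}\cong\R^n$. For a $U$-family of solutions $\phi$, the Taylor coefficients $q_k:=Q^{(k)}(\phi)$ form the local $L_\infty[1]$-algebra of the theory. The \emph{perturbative theory} at $\phi$ is its Maurer--Cartan space
\begin{equation}\label{eq:MC}
\MC_\phi(\DD)_n:=\Big\{\xi\in\big(\Omega_{\mathrm{pol}}(\Delta^n)\otimes\CE_U\otimes\fm\big)^0\;\Big|\;\dd\xi+\sum_{k\ge1}\tfrac1{k!}q_k(\xi,\dots,\xi)=0\Big\},
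\end{equation}
where $\Omega_{\mathrm{pol}}$ denotes polynomial forms. We recall that this is a formal moduli problem \cite{Hi01}\cite{Pr10}. That is, it inverts quasi-isomorphisms of the algebras $\CO(\DD)$ and takes their pullbacks along surjections to homotopy pullbacks. Moreover, it takes surjections to Kan fibrations \cite{Hi97}\cite{Ge09}.

\begin{definition}[\bf Sullivan complex of a gauge theory]
Let $X(U\times\DD)_n$ be the set of flat elements of $\CF(\CO)$ for
\[
\CO=C^\infty(\Delta^n\times U)\otimes\textstyle\bigwedge[\dd t_1,\dots,\dd t_n]\otimes\CO(\DD),
\]
where $\dd$ is the sum of the de Rham differential along $\Delta^n$ and the differential of $\CO(\DD)$. For $\sigma\in X(U)_n$, let $C(\sigma)$ be the complex $\big(\Omega(\Delta^n;\CE_U),D_\sigma\big)$.
\end{definition}

The vertices of $X(U)$ are the $U$-families of solutions. An edge is an element $\sigma=\phi+\dd s\,c$, where $s\in\Delta^1=\R$ and $c$ is a gauge parameter depending on $s$, such that
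\begin{equation}\label{eq:path}
Q(\phi)=0,\qquad \partial_s\phi=Dc,\qquad\text{with } D:=Q'(\phi).
\end{equation}
We call such an edge a ($U$-family of) \emph{gauge paths}. For any field $\phi$ and any gauge parameter $c$, define the degree zero differential operator $A_c$ by $Q'(\phi+\dd s\,c)=D+\dd s\,A_c$. It is the linearized action of $c$. Along a gauge path we have
\begin{equation}\label{eq:Dsigma}
D_\sigma(u+\dd s\,v)=Du+\dd s\,(\nabla u-Dv),\qquad\nabla:=\partial_s+A_c .
\end{equation}

\begin{definition}[\bf Transport]
A family of gauge paths $\sigma$ \emph{has transport} if the restrictions of $C(\sigma)$ to $s=0$ and to $s=1$ are quasi-isomorphisms.

A simplex $\sigma\in X(U)_n$ is \emph{admissible} if its pullback has transport along every smooth map $\R\times U'\to\Delta^n\times U$ whose second component is independent of $s\in\R$. Here forms along $U'$ are discarded. Let $\Xt(U\times\DD)\subset X(U\times\DD)$ consist of the simplices whose reduction modulo $\fm$ is admissible.

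The theory is \emph{gauge-integrable} if all families of gauge paths have transport, or equivalently if $\Xt=X$.
\end{definition}

By construction, $\Xt$ is a simplicial subpresheaf of $X$. Constant paths have transport by the Poincar\'e lemma, so $\Xt$ contains all solutions.

\subsection{Perturbative BV theory as infinitesimal restriction}

\begin{theorem}[\bf Derived restriction theorem]\label{thm:restriction}
For every local gauge theory the following hold.
\begin{itemize}[leftmargin=9mm]
\item[\bf(i)] The reduction $\Xt(U\times\DD)\to\Xt(U)$ is a Kan fibration. For every family of solutions $\phi$, the map $\xi\mapsto\phi+\xi$ induces a natural weak equivalence
\[
\MC_\phi\xrightarrow{\ \sim\ }\DD_{\phi,\Xt}.
\]
\item[\bf(ii)] The sheafification of $\Xt$ is a derived thickened smooth stack with the same infinitesimal neighborhoods.
\item[\bf(iii)] The theory is gauge-integrable if and only if $X(U\times\DD)\to X(U)$ is a Kan fibration for every derived probe.
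\end{itemize}
\end{theorem}

We first extend transport from paths to simplices and to horns.

\begin{lemma}[\bf Transport to a vertex]\label{lem:vertex}
If $\sigma\in X(U)_n$ is admissible, then the restriction of $C(\sigma)$ to any vertex $v$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Define $H:\R\times\Delta^n\to\Delta^n$ by $H(s,x)=(1-s)v+sx$. Filter the complex of the flat element $H^*\sigma$ by form degree along $\Delta^n$. This filtration is finite. Its graded pieces are sums of shifted copies of the complex of the family of gauge paths $s\mapsto H(s,x)$, with parameters in $\Delta^n\times U$. This family has transport, so the restrictions $i_0^*$ and $i_1^*$ to $s=0$ and $s=1$ are quasi-isomorphisms.

Since $i_1^*H^*=\mathrm{id}$, the map $H^*$ is a quasi-isomorphism, and hence so is $i_0^*H^*$. The latter is restriction to $v$ followed by pullback along $\Delta^n\to *$. That pullback is a quasi-isomorphism by the Poincar\'e lemma.
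\end{proof}

Fix a vertex $i$ and use the $t_j$ with $j\neq i$ as linear coordinates on $\Delta^n$. The faces of the horn $\Lambda^n_i$ are the hyperplanes $\partial_j=\{t_j=0\}$. The coordinate projection $\rho_j:\Delta^n\to\partial_j$ preserves the other hyperplanes. Hence a compatible family of forms on the faces of the horn extends to $\Delta^n$, by correcting one face at a time with $\rho_j^*$.

For a set $I$ of indices different from $i$, let $K_I(\sigma)\subset C(\sigma)$ consist of the forms whose pullback to $\partial_j$ vanishes for all $j\in I$. If $I=I'\sqcup\{j\}$, then $\rho_j^*$ shows that the sequence of complexes
\begin{equation}\label{eq:horn}
0\longrightarrow K_I(\sigma)\longrightarrow K_{I'}(\sigma)\longrightarrow K_{I'}(\sigma|_{\partial_j})\longrightarrow0
\end{equation}
is exact. We write $K_\Lambda(\sigma)$ when $I$ contains all indices different from $i$.

\begin{lemma}[\bf Transport to a horn]\label{lem:horn}
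If $\sigma$ is admissible and $I\neq\varnothing$, then $K_I(\sigma)$ is acyclic.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:vertex} at the vertex $i$, the surjection $C(\sigma)\to C(\sigma|_{\partial_j})$ is a quasi-isomorphism. This is the case $|I|=1$. The general case follows from \eqref{eq:horn} by induction on $|I|$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:restriction}]
\emph{Step 1: the fibration.} Filtering by powers of $\fm$, it suffices to treat a quotient $\CO(\DD)\to\CO(\DD)/\mathfrak a$ by a dg ideal with $\fm\mathfrak a=0$. Suppose we are given a flat simplex modulo $\mathfrak a$, with admissible reduction $\sigma$, and a flat lift of it on a horn.

Choose any lift $\Phi$ on the whole simplex. By the extension property above, we may arrange that $\Phi$ agrees with the given lift on the horn. Then $\CR(\Phi)$ lies in $K_\Lambda(\sigma)\otimes\mathfrak a$, and it is closed by \eqref{eq:bianchi}. Since $\fm\mathfrak a=0$, the operator $D_\Phi$ acts on this space as the tensor product differential, which is acyclic by Lem.~\ref{lem:horn}. Thus $\CR(\Phi)=D_\Phi\xi$ for some $\xi\in(K_\Lambda(\sigma)\otimes\mathfrak a)^0$. Since $\mathfrak a^2=0$, the element $\Phi-\xi$ is flat, and it is the required filler.

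\smallskip
\emph{Step 2: the fibers.} Simplicial sets are right proper, so the fibers of a Kan fibration are its homotopy fibers. The fiber over $\phi$ is the space $\MC^\infty_\phi(\DD)$ defined as in \eqref{eq:MC}, but with smooth forms. We show that $\MC_\phi\to\MC^\infty_\phi$ is a weak equivalence, by induction over quotients as in Step 1.

Both functors send such a quotient to a Kan fibration, and they have the same vertices. Over a given vertex, the two fibers are therefore either both empty, or are translates of the simplicial vector spaces $Z^0$ of degree zero cocycles in the polynomial and the smooth forms on $\Delta^\bullet$ with values in the complex $V=\CE_U\otimes\mathfrak a$.

In either case, the forms of a fixed total degree are a module over the simplicial ring $\Omega^0_{\mathrm{pol}}(\Delta^\bullet)$. In that ring $0$ and $1$ are joined by an edge, so the module is contractible. Together with the Poincar\'e lemma, this gives $\pi_0Z^q=H^q(V)$ and $\pi_mZ^q\cong\pi_{m-1}Z^{q-1}$ for $m\ge1$. Hence both fibers have homotopy groups $H^{-m}(V)$, compatibly with the comparison map. This proves (i).

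\smallskip
\emph{Step 3: descent.} The functor $\Xt(U\times-)$ inverts quasi-isomorphisms, because its fibers over $\Xt(U)$ do. Up to quasi-isomorphism, every $\CO(\DD)$ is obtained from $\R$ by finitely many pullbacks along surjections onto square-zero algebras $\R\oplus\R\epsilon$ \cite[\S1.1]{Lu11}. On these algebras, $\MC_\phi$ is the Dold--Kan space of a shift of $\CE_U$, which is a bounded complex of fine sheaves on $U$. Therefore $\MC_\phi(\DD)$ satisfies descent in $U$. Sheafification is computed with $\DD$ fixed and commutes with homotopy fibers. This proves (ii).

\smallskip
\emph{Step 4: the criterion.} One implication of (iii) is contained in (i). For the other, let $\sigma$ be a family of gauge paths, and let $K\subset C(\sigma)$ be the kernel of restriction to $s=0$. Let $\sigma_n$ be the degenerate $n$-simplex obtained by pulling back $\sigma$ along $s=t_1+\dots+t_n$, and consider the horn at $i=0$. Then $\sigma_n|_{\partial_j}=\sigma_{n-1}$ and $K_\Lambda(\sigma_1)=K$.

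For $n\ge2$, the restriction $C(\sigma_n)\to C(\sigma_{n-1})$ is a quasi-isomorphism, by the Poincar\'e lemma along the fibers of $s$. By induction with \eqref{eq:horn}, the complex $K_I(\sigma_n)$ is acyclic whenever $\varnothing\ne I\subsetneq\{1,\dots,n\}$. Applying \eqref{eq:horn} to the full set of indices now gives
\[
H^{m+1}\big(K_\Lambda(\sigma_n)\big)\cong H^{m}\big(K_\Lambda(\sigma_{n-1})\big)\cong\dots\cong H^{m+2-n}(K).
\]
The inclusion $K_\Lambda(\sigma_n)\to C(\sigma_n)$ factors through the acyclic complex $K_{\{1\}}(\sigma_n)$. So the connecting map
\[
H^m\big(C(\sigma_n)/K_\Lambda(\sigma_n)\big)\longrightarrow H^{m+1}\big(K_\Lambda(\sigma_n)\big)
\]
is onto.

Now take $\CO(\DD)=\R\oplus\R\epsilon$ with $|\epsilon|=-m\le0$. The lifts of $\sigma_n$ are the $m$-cocycles of $C(\sigma_n)$, and the lifts on the horn are the $m$-cocycles of $C(\sigma_n)/K_\Lambda(\sigma_n)$. The Kan condition thus says that the connecting map is zero. Hence $H^{m+2-n}(K)=0$ for all $m\ge0$ and $n\ge2$, so $K$ is acyclic. The endpoint $s=1$ is treated by reversing the path.
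\end{proof}

For a Lagrangian without gauge symmetry, take $E^1=(E^0)^*\otimes\wedge^{\dim M}T^*M$ and $E^j=0$ for $j\ne0,1$, and let $Q$ be the Euler--Lagrange operator $\mathcal{EL}$. Let $\mathbf F$ and $\mathbf B$ be the Sullivan complexes of $F$ and of $E^1$, each placed in degree zero and given the vector field $Q=0$. They extend the thickened smooth sets of sections to derived probes, and $\mathbf F\times\mathbf B$ extends the variational cotangent bundle of \cite{GS25}.

\begin{proposition}[\bf The derived critical locus]\label{prop:crit}
In this situation $\Xt=X$ is the homotopy intersection of $\mathcal{EL}$ with the zero section. In particular, the infinitesimal neighborhoods of the derived critical locus are the Maurer--Cartan spaces of the two-term $L_\infty[1]$-algebras of \cite[\S3.4]{GS25}.
\end{proposition}
\begin{proof}
All gauge paths are constant, so $\Xt=X$. An $n$-simplex of $X$ is a pair $(\phi,\phi^\dagger)$ with $\dd\phi=0$ and $\dd\phi^\dagger=-\mathcal{EL}(\phi)$. Thus $X=\mathbf F\times_{\mathbf B}\mathbf P$, where $\mathbf P$ is the simplicial vector space of all $\phi^\dagger$, mapping to $\mathbf B$ by $-\dd$.

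As in Step 2 above, $\mathbf P$ is contractible and its image is the component of $0$ in $\mathbf B$. So $\mathbf P\to\mathbf B$ is a Kan fibration, and $X$ is the homotopy fiber of $\mathcal{EL}:\mathbf F\to\mathbf B$ over $0$. The last statement follows from Thm.~\ref{thm:restriction}.
\end{proof}

\section{Integration of gauge symmetries}\label{sec:integration}

\subsection{Geometric gauge symmetries}

Let $\sigma$ be a family of gauge paths and let $s_0\in\{0,1\}$. Restriction of $C(\sigma)$ to $s=s_0$ is onto. Its kernel is
\begin{equation}\label{eq:K}
K=\{u+\dd s\,v\;:\;u|_{s=s_0}=0\}.
\end{equation}
Transport means that $K$ is acyclic for both values of $s_0$. By \eqref{eq:Dsigma}, $K$ is a shift of the cone of $\nabla=\partial_s+A_c$, acting on families that vanish at $s_0$. So it is acyclic if the initial value problem for $\nabla$ is uniquely solvable.

\begin{proposition}[\bf Pointwise and geometric symmetries]\label{prop:geometric}
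Suppose that along every family of gauge paths, $A_c$ is the sum of an operator of order zero and a covariant derivative along an $s$-dependent vector field on $M$ whose flow is complete. Then the theory is gauge-integrable.
\end{proposition}
\begin{proof}
The initial value problem for $\nabla$ is a linear ordinary differential equation along the flow lines.
\end{proof}

This covers Yang--Mills theory on any spacetime, where $A_c$ is the adjoint action of $c$. It covers AKSZ theories on linear field bundles, where $Q$ is the de Rham differential plus a pointwise term. It also covers gravity on a closed manifold, where $A_c$ is a Lie derivative.

\subsection{Hyperbolic gauge theories}

We now make no assumption on the form of $A_c$. Let $M=J\times\Sigma$, where $J$ is an open or compact interval with coordinate $t$, and $\Sigma$ is a closed manifold of positive dimension.

A \emph{wave operator} is a second order operator on $E$ whose principal symbol is a scalar Lorentzian quadratic form for which $\dd t$ is timelike. Since $\Sigma$ is compact, the Cauchy problem for a wave operator is well-posed on $M$, with smooth dependence on parameters \cite[Ch.~IV]{Ta81}.

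\begin{definition}[\bf Normally hyperbolic gauge theory]\label{def:hyp}
A local gauge theory on $J\times\Sigma$ is \emph{normally hyperbolic} if there are differential operators $W_\phi$ of degree $-1$ on $E$, with coefficients depending smoothly on a finite jet of the field $\phi$, such that $P_\phi:=[Q'(\phi),W_\phi]$ satisfies the following at every solution $\phi$.
\begin{itemize}[leftmargin=12mm]
\item[\bf(H1)] $P_\phi$ is a wave operator.
\item[\bf(H2)] The derivative of $\phi\mapsto P_\phi$ in each gauge direction $Q'(\phi)c$ has order at most two, and its symbol of order two is scalar.
\end{itemize}
The theory is \emph{hyperbolic off shell} if $P_\phi$ is a wave operator for every field $\phi$. This implies (H1) and (H2).
\end{definition}

\begin{example}[\bf Standard gauge fixings]
The following theories are hyperbolic off shell.
\begin{itemize}[leftmargin=5mm,itemsep=1pt]
\item Lorentzian Yang--Mills theory, with $W$ built from the covariant codifferential, the Hodge star and the covariant differential.
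\item General relativity on the bundle of metrics for which $\dd t$ is timelike, with $W$ built from the de Donder operator, trace reversal and the symmetrized gradient. For open $J$, Prop.~\ref{prop:geometric} does not apply here, because vector fields need not be complete.
\item AKSZ theories on linear field bundles, with $W$ the codifferential of an auxiliary Lorentzian metric. These include Poisson sigma models, whose gauge algebras are in general open.
\end{itemize}
\end{example}

\begin{remark}[\bf No bound on the order of the gauge action]
Rescale the gauge parameter by a positive function of the $k$-jet of the field. This conjugates $Q'(\phi)$ by a multiplication operator, so it preserves Def.~\ref{def:hyp}. However, it changes $A_c$ by terms whose order grows with $k$. So the hypotheses do not make $\partial_s+A_c$ a hyperbolic operator, and the proof below does not solve its initial value problem.
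\end{remark}

\begin{theorem}[\bf Hyperbolic gauge symmetries integrate]\label{thm:hyperbolic}
Every normally hyperbolic gauge theory on $J\times\Sigma$ is gauge-integrable. Hence the sheafification of its full Sullivan complex $X$ is a derived thickened smooth stack, in which all gauge paths are morphisms, and whose infinitesimal neighborhood at every solution $\phi$ is $\MC_\phi$.
\end{theorem}
\begin{proof}
Reparametrize time so that $[-2,2]\subset J$. Fix a family of gauge paths $\sigma=\phi+\dd s\,c$, and abbreviate $W=W_\phi$ and $P=P_\phi$. All sections and operators below depend smoothly on the parameters in $\R\times U$. We must show that the complex $K$ of \eqref{eq:K} is acyclic.

\smallskip
\emph{Step 1: gauge variation of the wave operator.} Let $a$ be \emph{any} family of gauge parameters. Write $\dot D_a$, $\dot W_a$ and $\dot P_a$ for the derivatives of $D$, $W$ and $P$ with respect to the field, in the direction $Da$. The element $\Phi=\phi+r\,Da+\dd r\,a$ is flat over $\R[r,\dd r]/(r^2,r\,\dd r)$. The coefficient of $\dd r$ in $D_\Phi^2=0$ gives
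\[
\dot D_a+[A_a,D]=0 .
\]
Put $\Theta_a:=\dot W_a+[A_a,W]$. Since $\dot P_a=[\dot D_a,W]+[D,\dot W_a]$, the Jacobi identity yields
\begin{equation}\label{eq:variation}
\dot P_a+[A_a,P]=[D,\Theta_a].
\end{equation}
The operators $A_a$, $\Theta_a$ and $\dot P_a$ are differential operators whose coefficients depend linearly on a finite jet of $a$.

\smallskip
\emph{Step 2: reduction to solutions of the wave equation.} Consider the chain map $\widetilde P:=[D_\sigma,W]$ on $C(\sigma)$. By \eqref{eq:path} we have $[\nabla,W]=\Theta_c$, so \eqref{eq:Dsigma} gives
\[
\widetilde P(u+\dd s\,v)=Pu+\dd s\,(Pv+\Theta_cu).
\]
The map $\widetilde P:K\to K$ is onto, as we can solve first for $u$ and then for $v$ with zero Cauchy data at $t=0$. It is also null-homotopic, because $W$ preserves $K$. By the long exact sequence, $H(K\cap\ker\widetilde P)\to H(K)$ is onto. So it suffices to show that $K\cap\ker\widetilde P$ is acyclic.

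\smallskip
\emph{Step 3: cutting off the gauge parameter.} Let $\chi(t)$ be supported in $(-1,1)$ and equal to $1$ for $|t|\le\frac12$, and put $a:=\chi c$. Let $G$ be the inverse of $P$ on sections that vanish for $t\le-1$. It commutes with $D$, since $P$ does.

Let $\CS$ be the space of families $u$ with $Pu=0$. For $u\in\CS$, equation \eqref{eq:variation} reads $PA_au=\dot P_au-[D,\Theta_a]u$. The section $A_au$ vanishes for $t\le-1$. Hence
\begin{equation}\label{eq:key}
A_au=G\dot P_au-[D,G\Theta_a]u\qquad(u\in\CS).
\end{equation}

On the slab $|t|<\frac12$ we have $A_a=A_c$ and $\Theta_a=\Theta_c$. For $u\in\CS$, let $bu$ be the unique solution of $P(bu)=-\Theta_cu$ that agrees with $-G\Theta_au$ on this slab. Then
\[
\ker\widetilde P=\{u+\dd s\,(bu+v)\;:\;u,v\in\CS\},
\]
and in these terms the differential is
\[
D_\sigma\big(u+\dd s\,(bu+v)\big)=Du+\dd s\,\big(bDu+\nabla^\natural u-Dv\big),\qquad\nabla^\natural:=\nabla-[D,b].
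\]
Since $D_\sigma$ preserves $\ker\widetilde P$, the operator $\nabla^\natural$ maps $\CS$ to $\CS$. Thus $K\cap\ker\widetilde P$ is a shift of the cone of
\begin{equation}\label{eq:natural}
\nabla^\natural:\{u\in\CS\;:\;u|_{s=s_0}=0\}\longrightarrow\CS .
\end{equation}
By \eqref{eq:key}, on the slab $|t|<\frac12$ we have
\[
\nabla^\natural u=\partial_su+A_au+[D,G\Theta_a]u=\partial_su+G\dot P_au .
\]

\smallskip
\emph{Step 4: the evolution of Cauchy data.} Let $\gamma$ take a section to its Cauchy data at $t=0$. It identifies $\CS$ with the space of families of Cauchy data, and it commutes with $\partial_s$. By Step 3, it carries $\nabla^\natural$ to
\[
\partial_s+\gamma\,G\dot P_a\,(\gamma|_{\CS})^{-1}.
\]
By (H2), $\dot P_a$ has order at most two and real scalar principal symbol, and it vanishes for $t\le-1$. So Lem.~\ref{lem:evolution} shows that \eqref{eq:natural} is bijective. Hence $K$ is acyclic. The second assertion of the theorem now follows from Thm.~\ref{thm:restriction}.
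\end{proof}

\subsection{Existence of finite gauge transformations}

Thm.~\ref{thm:hyperbolic} admits every gauge path that exists. We now show that hyperbolicity also produces gauge paths in every direction. For a Lagrangian theory, the assumption $E^j=0$ for $j\geq3$ below says that the gauge symmetry is irreducible.

We use Hamilton's implicit function theorem with quadratic error \cite[Thm.~III.3.3.1]{Ha82}, which states the following. Let $\CN(f,g)$ be a smooth tame map between tame Fr\'echet spaces, with $\CN(f_0,g_0)=0$. Suppose that near $(f_0,g_0)$ there are smooth tame maps $V(f,g)h$, linear in $h$, and $\Xi(f,g)\{h',h\}$, bilinear in $(h',h)$, such that
\[
\partial_f\CN(f,g)\,V(f,g)h=h+\Xi(f,g)\{\CN(f,g),h\}.
\]
Then there is a smooth map $g\mapsto f(g)$, defined near $g_0$, with $\CN(f(g),g)=0$.

\begin{theorem}[\bf Gauge paths exist in every direction]\label{thm:existence}
Suppose that $J$ is compact, that $E^j=0$ for $j\ge3$, and that the theory is hyperbolic off shell. Then for every solution $\phi_0$ and every gauge parameter $c_0$, there is a gauge path $\phi+\dd s\,c$ with $\phi(0)=\phi_0$ and $c(0)=c_0$.
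\end{theorem}
\begin{proof}
Write $c_0$ as a sum of two parameters, each vanishing near one of the two boundary slices. It suffices to prove the following claim, and to apply it twice starting from the constant path.

\smallskip
\noindent\emph{Claim.} Let $\bar\phi+\dd s\,\bar c$ be a gauge path, and let $a$ be a gauge parameter vanishing near a boundary slice $\Sigma_*$. Then there is a gauge path with initial values $\bar\phi(0)$ and $\bar c(0)+a$.

\smallskip
Let $\CE_\flat$ be the tame space of sections that vanish to infinite order along $\Sigma_*$. For every field $\phi$, the wave operator $P_\phi$ is bijective on $\CE_\flat$. Its inverse $G_\phi$ is a smooth tame function of $\phi$ and the source, by the standard tame energy estimates for wave equations \cite[Ch.~III]{AG07} and \cite[\S II.3.1]{Ha82}.

For $\psi\in\CE^0_\flat$, $k\in\CE^2_\flat$ and small $s$, put
\[
\phi:=\bar\phi(s)+s\,Q'(\bar\phi(s))a+s^2\psi,\qquad \CN(\psi,k;s):=s^{-2}Q(\phi)+W_\phi k\ \in\ \CE^1_\flat .
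\]
Since $Q(\bar\phi)=0$ and $Q'(\bar\phi)^2=0$, Taylor's formula shows that $\CN$ is smooth and tame, including at $s=0$. We have $Q'(\phi)Q(\phi)=0$, and $Q'(\phi)k=0$ because $E^3=0$. Therefore $Q'(\phi)\CN=P_\phi k$, that is,
\begin{equation}\label{eq:k}
k=G_\phi Q'(\phi)\,\CN .
\end{equation}

The derivative of $\CN$ in the variables $(\psi,k)$ is
\[
(\delta\psi,\delta k)\longmapsto Q'(\phi)\delta\psi+W_\phi\delta k+s^2W'_\phi(\delta\psi)k,
\]
where $W'_\phi$ is the derivative of $W_\phi$ with respect to $\phi$. Put $Vh:=\big(W_\phi G_\phi h,\;Q'(\phi)G_\phi h\big)$. By \eqref{eq:k}, the derivative sends $Vh$ to
\[
h+s^2\,W'_\phi\big(W_\phi G_\phi h\big)\,G_\phi Q'(\phi)\CN ,
\]
which has the form required by Hamilton's theorem. At $s=0$ the map $\CN$ is affine in $(\psi,k)$ and $V$ is an exact right inverse of its linear part, so $\CN$ has a zero there.

We obtain a smooth curve $(\psi(s),k(s))$ of zeros of $\CN$ for small $s$. By \eqref{eq:k} we have $k(s)=0$, so $\phi(s)$ is a curve of solutions with $\phi(0)=\bar\phi(0)$.

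It remains to find its gauge parameter. With $D=Q'(\phi(s))$, put
\[
\eta:=\partial_s\phi-D(\bar c+a).
\]
Then $D\eta=0$, and $\eta$ vanishes at $s=0$. Moreover $\eta\in\CE_\flat$, because $\phi-\bar\phi\in\CE_\flat$ and $\bar\phi+\dd s\,\bar c$ is a gauge path. On shell, $G_\phi$ commutes with $D$. Hence $\eta=(DW_\phi+W_\phi D)G_\phi\eta=DW_\phi G_\phi\eta$. So $c:=\bar c+a+W_\phi G_\phi\eta$ satisfies $\partial_s\phi=Dc$ and $c(0)=\bar c(0)+a$. Finally, reparametrize the small interval of definition by $\R$, with derivative $1$ at the origin.
\end{proof}

\subsection{A gauge symmetry that cannot be integrated}

Let $M=\R\times S^1$, with coordinates $(t,x)$. Consider fields $y=(z,w)$ and $p=(p_z,p_w)$ with values in $\C^2$, a field $\mu$ with values in $\C$, and the Lagrangian
\begin{equation}\label{eq:L}
\mathcal L=\operatorname{Re}\big[p\cdot(\partial_ty-\mu\,\partial_xy)\big]\,\dd t\,\dd x .
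\end{equation}
This is a $\beta\gamma$-system coupled to a Beltrami coefficient $\mu$, which is allowed to take real values. The complex vector fields $c\,\partial_x$ act by Lie derivative on the functions $y$, the densities $p$ and the vector field $\partial_t-\mu\partial_x$:
\[
\delta y=c\,\partial_xy,\qquad\delta p=\partial_x(cp),\qquad\delta\mu=\partial_tc+c\,\partial_x\mu-\mu\,\partial_xc .
\]
These transformations close off shell and change $\mathcal L$ by a total derivative. So the usual BV action, linear in the antifields, defines a local gauge theory. At a solution, the complex $(\CE_*,D)$ consists of the gauge generator, the Hessian, and the adjoint of the generator.

The complex vector fields on the circle are known not to form the Lie algebra of a Lie group \cite{Le97}. The next theorem shows that passing to higher and derived stacks does not help. Its analytic input is a non-solvability argument of the kind found in \cite{NT63}.

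\begin{theorem}[\bf Failure of nonperturbative completion]\label{thm:nogo}
The theory \eqref{eq:L} has two solutions $\phi_0$ and $\phi_1$, joined by a gauge path with compactly supported parameter, such that
\[
H^1\big(\CE_*,Q'(\phi_0)\big)=0\qquad\text{and}\qquad H^1\big(\CE_*,Q'(\phi_1)\big)\neq0 .
\]
Consequently, in no simplicial presheaf $Y$ on derived probes can two points in the same component of $Y(*)$ have infinitesimal neighborhoods $\MC_{\phi_0}$ and $\MC_{\phi_1}$.
\end{theorem}
\begin{proof}
Choose a real function $f(t)\geq 0$, supported in $(-2,2)$, with $f=1$ on $[0,1]$. Define $\phi_s$ by
\[
z=e^{ix-sf(t)},\qquad\mu=is f'(t),\qquad w=0,\qquad p=0 .
\]
Put $L_s:=\partial_t-isf'(t)\,\partial_x$. Then $L_sz=0$, so $\phi_s$ is a solution. For $c=if(t)$ we have $\delta z=-fz=\partial_sz$ and $\delta\mu=if'=\partial_s\mu$. So $s\mapsto\phi_s$ is a gauge path with compactly supported parameter.

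To compute the linearized complex at $\phi_s$, replace the fluctuation $\delta\mu$ by $\nu:=\delta\mu-(\partial_xz)^{-1}L_s\delta z$. Since $L_s\partial_xz=0$, the fluctuation $\nu$ is gauge invariant. The gauge generator then has the single component $\delta z=c\,\partial_xz$, and the quadratic Lagrangian is
\[
\operatorname{Re}\big[-(\partial_xz)\,\nu\,\delta p_z+\delta p_w\,L_s\delta w\big].
\]
The function $\partial_xz$ vanishes nowhere. So the part of the complex that involves $c$, $\delta z$, $\nu$, $\delta p_z$ and their antifields is acyclic. The remaining direct summand consists of $L_s$ and its transpose $-L_s$, acting from degree $0$ to degree $1$. Hence
\[
H^1\big(\CE_*,Q'(\phi_s)\big)\cong\big(C^\infty(M,\C)/L_sC^\infty(M,\C)\big)^{\oplus2}.
\]

The operator $L_0=\partial_t$ is onto. We claim that the smooth function $g=\sum_{k\ge1}e^{-k/2}e^{ikx}$ is not in the image of $L_1$. Suppose that $L_1v=g$. The Fourier coefficients $v_k(t)$ of $v$ then satisfy $(e^{kf}v_k)'=e^{kf}e^{-k/2}$ for $k\ge1$. Integrating from $-2$ to $2$ gives
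\[
v_k(2)-v_k(-2)=e^{-k/2}\int_{-2}^2e^{kf(t)}\,\dd t\ \ge\ e^{k/2}.
\]
This is impossible, because the Fourier coefficients of the smooth functions $v(\pm2,\cdot)$ are bounded.

Finally, for $\CO(\DD)=\R\oplus\R\epsilon$ with $|\epsilon|=-1$, we have $\pi_0\MC_\phi(\DD)=H^1(\CE_*,Q'(\phi))$. Thus $\MC_{\phi_0}(\DD)$ is connected and $\MC_{\phi_1}(\DD)$ is not. Homotopy fibers of $Y(\DD)\to Y(*)$ over points of the same component are weakly equivalent, which proves the last statement.
\end{proof}

The proof also shows that $H^{-1}=H^2=0$ along the whole path. So the failure is not caused by stabilizers. Nor is it caused by a flow escaping to infinity, since the gauge parameter has compact support.

\paragraph{Outlook.}
We record what has not been proved here. The stack $X$ is built from gauge paths, so it does not contain large gauge transformations or other bundle sectors, which are additional data. We have treated bosonic fields in open subbundles of vector bundles, and we have not constructed the $(-1)$-shifted symplectic form on $X$. It also remains to extend Thm.~\ref{thm:existence} to reducible theories and to open time intervals, and Thm.~\ref{thm:hyperbolic} to hyperbolic systems with non-scalar principal symbols.

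\section{Appendix: the first variation of a wave evolution}\label{sec:appendix}

We keep $M=J\times\Sigma$, with $[-2,2]\subset J$, and identify $E$ along the $t$-direction with its restriction to $t=0$. Let $P$ be a smooth family of wave operators with parameters in $\R\times U$, the first parameter being $s$. Let $G$ be the inverse of $P$ on sections that vanish for $t\le-1$. Let $\gamma$ take a section to its Cauchy data at $t=0$, and let $\gamma^{-1}$ send Cauchy data to the corresponding solution of $Pu=0$.

\begin{lemma}[\bf The first variation generates a well-posed evolution]\label{lem:evolution}
Let $S$ be a smooth family of differential operators of order at most two, whose symbol of order two is real and scalar, and which vanish for $t\le-1$. Put $\mathcal A:=\gamma\,GS\,\gamma^{-1}$. Then for every $s_0\in\R$ and every smooth family $h$ of Cauchy data, there is a unique smooth family $w$ of Cauchy data with
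\[
(\partial_s+\mathcal A)w=h,\qquad w|_{s=s_0}=0 .
\]
\end{lemma}

The proof uses the commutator construction underlying Egorov's theorem. We also use the following standard fact \cite[Ch.~IV]{Ta81}. If $\mathcal H(s)$ is a smooth family of first order pseudodifferential operators on a closed manifold, and its principal symbol is smoothly diagonalizable with imaginary eigenvalues, then the initial value problem for $\partial_s+\mathcal H$ is well-posed in every Sobolev space $H^m$. The estimates are locally uniform in parameters.

\begin{proof}
We may complexify $E$. Dividing $P$ and $S$ by the same nonvanishing function does not change $GS$, so we may assume that
\[
P=\partial_t^2+P_1\partial_t+P_2,
\]
where $P_j$ is a differential operator of order $j$ on $\Sigma$ with scalar principal symbol. The principal symbol of $P$ is then $\mathsf p=-(\tau-\lambda_+)(\tau-\lambda_-)$. The roots $\lambda_\pm(t,x,\xi)$ are real, distinct for $\xi\neq0$, and homogeneous of degree one. Write $\Psi^m$ for the classical pseudodifferential operators of order $m$ on $\Sigma$ that depend smoothly on $t$ and the parameters.

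\smallskip
\emph{Step 1: writing $S$ as a commutator.} The Hamiltonian vector field $H_{\mathsf p}$ is tangent to the two sheets $\tau=\lambda_\pm$, and on them it is transverse to the slices $t=\mathrm{const}$. Since $\Sigma$ is compact, its integral curves on these sheets exist for all $t\in J$. Let $\mathsf s$ be the symbol of order two of $S$. On the two sheets, solve
\[
H_{\mathsf p}\ell_\pm=\mathsf s,\qquad\ell_\pm=0\ \text{ for }t\le-1 .
\]
The functions $\ell_\pm$ are real and homogeneous of degree one. As $\lambda_+\ne\lambda_-$, there are unique real functions $\alpha$ and $\beta$ of $(t,x,\xi)$, homogeneous of degrees $0$ and $1$, with $\alpha\lambda_\pm+\beta=\ell_\pm$. Using a fixed quantization, put
\[
L:=\mathrm{Op}(\alpha)\,\partial_t+i\,\mathrm{Op}(\beta).
\]
This operator vanishes for $t\le-1$.

Both $P$ and $L$ have scalar principal symbols. Hence $[P,L]$ lies in $\Psi^0\partial_t^2+\Psi^1\partial_t+\Psi^2$, and its principal symbol is $H_{\mathsf p}(\alpha\tau+\beta)$. On the two sheets this equals $\mathsf s$. Let $Z\in\Psi^0$ be the coefficient of $\partial_t^2$ in $[P,L]-S$. The principal symbol of $[P,L]-S-ZP$ is affine in $\tau$ and vanishes at $\tau=\lambda_\pm$, so it is zero. Therefore
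\[
[P,L]=S+ZP+R,\qquad R\in\Psi^0\partial_t+\Psi^1,
\]
and $R$ vanishes for $t\le-1$. If $Pu=0$, then $P(Lu)=Su+Ru$, and so $GSu=Lu-GRu$. This gives
\begin{equation}\label{eq:A}
\mathcal A=\gamma L\gamma^{-1}-\gamma\,GR\,\gamma^{-1}.
\end{equation}

\smallskip
\emph{Step 2: the two terms.} Fix an invertible elliptic operator $\Lambda$ of order one on $\Sigma$ with positive scalar principal symbol, and represent Cauchy data by $w=(\Lambda u,\partial_tu)$. The equation $Pu=0$ becomes $\partial_tw=\mathcal Hw$ with $\mathcal H\in\Psi^1$. The principal symbol $\mathsf h$ of $\mathcal H$ is a $2\times2$ matrix of scalars with the distinct eigenvalues $i\lambda_\pm$.

If $Pu=0$, then the Cauchy data of $Lu$ are $\big(\mathrm{Op}(\alpha)\mathcal H+i\,\mathrm{Op}(\beta)\big)w$ plus an operator of order zero applied to $w$. So the first term of \eqref{eq:A} is a first order pseudodifferential operator with principal symbol $\alpha\mathsf h+i\beta$. This symbol is diagonalized together with $\mathsf h$, and its eigenvalues $i\ell_\pm$ are imaginary.

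For the second term, the energy estimates for $P$ give, for every $m$,
\[
\|\gamma\,GRu\|_{H^m}\le C\int_{-1}^0\|Ru(t)\|_{H^m}\,\dd t\le C'\sup_{-1\le t\le0}\|w(t)\|_{H^m}\le C''\|w(0)\|_{H^m}.
\]
So the second term of \eqref{eq:A} is bounded on every $H^m$, locally uniformly in the parameters. Both terms take smooth families of Cauchy data to smooth families.

\smallskip
\emph{Step 3: solving the equation.} By the fact recalled above, $\partial_s+\gamma L\gamma^{-1}$ has a propagator on every $H^m$. The second term of \eqref{eq:A} is a bounded, strongly continuous perturbation. Duhamel iteration therefore gives a unique solution $w$, which lies in $C^0(\R;H^m)$ for all $m$ and satisfies
\[
\|w(s)\|_{H^m}\le C_m\Big|\int_{s_0}^s\|h(s')\|_{H^m}\,\dd s'\Big|,
\]
with constants locally uniform in $s$ and on $U$. Smoothness in $s$ follows from the equation. Smoothness on $U$ follows by applying this estimate inductively to difference quotients. The operator $\mathcal A$ is real, so by uniqueness $w$ is real whenever $h$ is.
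\end{proof}

\end{document}
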